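\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bar{k}}

\title{Endomorphisms of Vertex-Primitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a proper endomorphism of a vertex-primitive graph of order $n$ must miss polynomially many vertices, unless the graph is almost complete. If the complement has valency at least $\sqrt{n/2}$, then at least $n^{1/4}/7$ vertices are missed when the group is affine, and at least $n^{1/2-o(1)}$ otherwise. For graphs of bounded valency we obtain $n^{1-o(1)}$, and a linear bound in the affine case. These are partial results towards a conjecture of Ara\'ujo, Bentz, Cameron, Royle and Schaefer on synchronizing groups, which predicts that at least $n/2$ vertices are always missed. We do not settle that conjecture. We also show that the main bound holds for all maps that do not increase distances, and that for such maps and non-affine groups its exponent is best possible.
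\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{endomorphism} of a graph is a map from its vertex set to itself that sends edges to edges. It is \emph{proper} if it is not a bijection. The \emph{rank} of a map $f$ on an $n$-element set is the size of its image, and its \emph{deficiency} is $n$ minus its rank. A transitive permutation group is \emph{primitive} if it preserves no nontrivial partition, and a graph is \emph{vertex-primitive} if some primitive group acts on it by automorphisms.

Endomorphisms of these graphs arise in automata theory. A permutation group $G$ \emph{synchronizes} a map $f$ if the monoid $\langle G,f\rangle$ contains a constant map. This fails exactly when $f$ is an endomorphism of some $G$-invariant graph with at least one edge. The surveys~\cite{ACS,Cam} describe the subject and its relation to the \v{C}ern\'y conjecture.

Primitive groups do not synchronize every non-permutation~\cite{Neu}, but they appear to synchronize all those of large rank. Ara\'ujo, Bentz, Cameron, Royle and Schaefer~\cite{ABCRS} conjectured that a primitive group of degree $n$ synchronizes every non-permutation of rank greater than $n/2$. Equivalently, a proper endomorphism of a vertex-primitive graph with an edge should have deficiency at least $n/2$.

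The published bounds for general primitive groups are constants. Rystsov~\cite{Rys} excluded deficiency one, Ara\'ujo and Cameron~\cite{AC} excluded deficiency two, and deficiencies three and four were excluded in~\cite{ABCRS}. These arguments start from the fact that two vertices identified by a map of small deficiency have almost the same neighbors. Spiga and Verret~\cite{SV} showed that such a pair forces the group to have a small suborbit, and used this to deal with further kernel types. Much more is known for groups of permutation rank three, which satisfy the conjecture; see~\cite{ACS}.

The main result of this paper is a lower bound on the deficiency $\delta$ of a proper endomorphism that depends only on the order $n$ and the valency $k$. For a non-affine group and $k<n/2$, it says that $\delta$ is at least $\max\{k,n/k\}^{1-o(1)}$, and hence at least $n^{1/2-o(1)}$. For larger $k$ the same holds with the valency of the complement in place of $\max\{k,n/k\}$. For affine groups the exponents are halved. We then give a separate argument showing that $\delta$ is linear in $n$ for affine graphs of bounded valency. Together these give $\delta\ge n^{1-o(1)}$ for all vertex-primitive graphs of bounded valency.

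The observation behind the main result is that two identified vertices have almost the same ball of \emph{every} radius. Primitivity carries this from one pair to all pairs, and an isoperimetric inequality then forces each ball to be very small or very large. The inequality comes from the averaging argument of Coulhon and Saloff-Coste~\cite{CSC} and a growth theorem of Tessera and Tointon~\cite{TT}.

These results fall short of the conjecture in two ways. The bounds are smaller than $n/2$, and they become trivial when the complement has bounded valency. We return to both points in Section~\ref{sec:discussion}.

\subsection{Notation}

Graphs are finite, undirected and loopless, except for one infinite covering graph in Section~\ref{sec:bounded}. Throughout, $G$ is a primitive group on a set $\Omega$ of size $n$, and $\Gamma$ is a $G$-invariant graph on $\Omega$ with valency $k\ge1$. Its complement has valency $\bk=n-1-k$. The deficiency of the map $f$ is denoted by $\delta$.

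For a relation $R\subseteq\Omega\times\Omega$ we write $R(x)=\{y:(x,y)\in R\}$. If $R$ is $G$-invariant, then all of the sets $R(x)$ and $R^{-1}(x)$ have the same size, which we denote by $v(R)$.

\section{Properties of Primitive Groups}\label{sec:props}

This section collects what we need about primitive groups. Only Lemma~\ref{lem:growth} is not standard.

\subsection{Orbital graphs and their growth}

For distinct $a,b\in\Omega$, the \emph{orbital graph} of $\{a,b\}$ has as edges the images of $\{a,b\}$ under $G$. The components of a $G$-invariant graph form a $G$-invariant partition, so every such graph with an edge is connected. Likewise, every nontrivial normal subgroup of $G$ is transitive.

The group $G$ is \emph{affine} if it has a nontrivial abelian normal subgroup. In this case $\Omega$ can be identified with a vector space $\F_p^e$, with $p$ prime, so that $G$ contains all translations. Every $G$-invariant graph with an edge is then a Cayley graph whose connection set contains a basis.

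In a connected vertex-transitive graph, let $\beta(r)$ be the number of vertices in a ball of radius $r$. For $1\le t\le n$, let $\rho(t)$ be the least $r$ with $\beta(r)\ge t$. We use the following part of the finitary structure theorem of Tessera and Tointon, which builds on the work of Breuillard, Green and Tao~\cite{BGT}.

\begin{theorem}[{\cite[Theorem 2.3]{TT}}]\label{thm:TT}
For every $K\ge1$ there are constants $r_0$ and $C$ with the following property. Let $\Delta$ be a connected locally finite graph with a transitive group $G$ of automorphisms, and suppose that $\beta(3r)\le K\beta(r)$ for some $r\ge r_0$. Then $G$ has a normal subgroup $H$ such that every $H$-orbit has diameter at most $Cr$ in $\Delta$, and the group induced by $G$ on the set of $H$-orbits has a nilpotent normal subgroup of index at most $C$.
\end{theorem}

\begin{lemma}\label{lem:growth}
Let $\Delta$ be an orbital graph of a primitive group $G$, and let $1\le t\le n$.
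\begin{enumerate}
\item If $G$ is not affine, then $\rho(t)\le C_\eps t^\eps$ for every $\eps>0$, where $C_\eps$ depends only on $\eps$.
\item If $G$ is affine and $n$ is composite, then $\rho(t)\le2\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, fix an integer $d\ge1/\eps$. It is enough to show that $\beta(s)\ge\min\{n,s^d\}$ for all $s$ larger than a constant depending on $d$. Suppose instead that $\beta(s)<\min\{n,s^d\}$. In particular, $\Delta$ has diameter greater than $s$.

Let $J=\lfloor\frac14\log_3s\rfloor$, and let $m_i=3^i\lceil s^{1/4}\rceil$ for $0\le i\le J$. For large $s$ we have $J\ge\frac18\log_3s$ and $m_J\le2\sqrt s\le s$. The product of the $J$ ratios $\beta(3m_i)/\beta(m_i)$ with $i<J$ is less than $s^d$, so one of them is at most $K=3^{8d}$.

Apply Theorem~\ref{thm:TT} at this radius. The orbits of $H$ have diameter at most $2C\sqrt s<s$, so $H$ is intransitive and therefore trivial. Thus $G$ has a nilpotent normal subgroup of index at most $C$. This subgroup is nontrivial because $|G|\ge n>s>C$. Its center is a nontrivial abelian normal subgroup of $G$, a contradiction.

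For the second claim, write $n=p^e$ with $e\ge2$, and choose a basis $b_1,\dots,b_e$ in the connection set of $\Delta$. If $t\le p^2$, then the vectors $ib_1+jb_2$ with $0\le i,j<\lceil\sqrt t\,\rceil$ are distinct and lie within distance $2\sqrt t$ of zero. Otherwise $p^{j-1}<t\le p^j$ for some $j$ with $3\le j\le e$. The span of $b_1,\dots,b_j$ lies within distance $jp/2$ of zero, and $jp/2\le2p^{(j-1)/2}<2\sqrt t$.
\end{proof}

\subsection{Maps that are not synchronized}

The next lemma is well known~\cite{Neu,AC,ABCRS}. We include its short proof.

\begin{lemma}\label{lem:hull}
Let $f$ be a non-permutation that $G$ does not synchronize, and let $r$ be the least rank of an element of $M=\langle G,f\rangle$. Then $r$ divides $n$ and $1<r<n$. Moreover, $f$ is an endomorphism of a $G$-invariant graph with $k\ge1$ and $\bk\ge n/r-1$.
\end{lemma}

\begin{proof}
Clearly $1<r<n$. Join two points if no element of $M$ identifies them. Every element of $M$ is an endomorphism of this graph. Choose $h\in M$ of rank $r$, with image $Q$. The minimality of $r$ makes $Q$ a clique, and the $r$ nonempty fibers of $h$ are independent sets. Hence every $G$-image of $Q$ meets every such fiber $B$ exactly once. Averaging over $G$ gives $r|B|=n$, and the independence of $B$ gives $\bk\ge|B|-1$.
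\end{proof}

A proper endomorphism of $\Gamma$ is not synchronized by $G$, since a constant map destroys every edge. So if $\Gamma$ has a proper endomorphism, then $n$ is composite.

\section{Properties of Endomorphisms of Primitive Graphs}\label{sec:main}

In this section we prove the main result. Fix a non-injective map $f:\Omega\to\Omega$ and distinct points $a,b$ with $f(a)=f(b)$. Let $\Delta$ be the orbital graph of $\{a,b\}$, and let $d_\Delta$ be its distance function. The function $\rho$ always refers to $\Delta$. Note that $f$ is not an endomorphism of $\Delta$.

\begin{definition}
A relation $R$ on $\Omega$ is \emph{stable} if it is $G$-invariant and $(f(x),f(y))\in R$ whenever $(x,y)\in R$.
\end{definition}

The rows of a stable relation vary slowly along $\Delta$. For an adjacency relation and the pair $a,b$ itself, this is the estimate underlying the arguments in~\cite{AC,ABCRS,SV}.

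\begin{lemma}\label{lem:lipschitz}
If $R$ is stable, then $|R(x)\setminus R(y)|\le\delta\,d_\Delta(x,y)$ for all $x,y\in\Omega$.
\end{lemma}

\begin{proof}
For any $X\subseteq\Omega$ we have $n-\delta\le|f(X)|+(n-|X|)$, and so $|X|\le|f(X)|+\delta$. Take $X=R(a)\cup R(b)$. Stability gives $f(X)\subseteq R(f(a))$, and thus $|X|\le v(R)+\delta$. It follows that both $R(a)\setminus R(b)$ and $R(b)\setminus R(a)$ have at most $\delta$ elements. By $G$-invariance the same is true for every edge of $\Delta$. Now sum along a shortest path from $x$ to $y$.
\end{proof}

On the other hand, the rows cannot all be close together unless they are nearly empty or nearly full. Let $\ell$ be the valency of $\Delta$, let $\lambda$ be its second largest eigenvalue, and put $\gamma=1-\lambda/\ell$.

\begin{lemma}\label{lem:iso}
Let $R$ be stable, and suppose that $m=\min\{v(R),n-v(R)\}$ is positive. Then
\[
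\delta\ge\frac{m}{2\rho(2m)}\qquad\text{and}\qquad\delta\ge\frac{\gamma m}{2}.
\]
\end{lemma}

\begin{proof}
We use only $G$-invariance and the conclusion of Lemma~\ref{lem:lipschitz}. Both pass to the complement of $R$, so we may assume that $v(R)=m\le n/2$.

Fix $x$, and let $Y$ be the ball of radius $\rho(2m)$ around $x$ in $\Delta$. Then
\[
\sum_{y\in Y}|R(x)\cap R(y)|\le\sum_{z\in R(x)}|R^{-1}(z)|=m^2.
\]
Since $|Y|\ge2m$, some $y\in Y$ has $|R(x)\cap R(y)|\le m/2$. Therefore $m/2\le|R(x)\setminus R(y)|\le\delta\rho(2m)$.

For the second bound, count the pairs $(\{x,y\},z)$ such that $\{x,y\}$ is an edge of $\Delta$ and $z$ lies in exactly one of $R(x)$ and $R(y)$. There are $n\ell/2$ edges, so there are at most $n\ell\delta$ pairs. For a fixed $z$ we are counting the edges that leave the $m$-element set $R^{-1}(z)$. Applying the Laplacian of $\Delta$ to the characteristic vector of this set shows that there are at least $\gamma\ell m(1-m/n)\ge\gamma\ell m/2$ of them. Summing over $z$ completes the proof.
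\end{proof}

It remains to find a stable relation for which $m$ is large. Define
\[
\mu(\Gamma)=
\begin{cases}
\max\left\{k+1,\ \dfrac{n}{2k+2}\right\}&\text{if }k+1\le n/2,\\[2ex]
\bk&\text{if }k+1>n/2.
\end{cases}
\]
In the first case the two terms have product $n/2$. Hence we always have
\begin{equation}\label{eq:mu}
\mu(\Gamma)\ge\min\{\bk,\sqrt{n/2}\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be a primitive group, and let $\Gamma$ be a $G$-invariant graph with at least one edge. Suppose that $\Gamma$ has a proper endomorphism of deficiency $\delta$, and write $\mu=\mu(\Gamma)$. Then the following hold:
\begin{enumerate}
\item If $G$ is not affine, then $\delta\ge c_\eps\,\mu^{1-\eps}$ for every $0<\eps<1$, where $c_\eps>0$ depends only on $\eps$.
\item If $G$ is affine, then $\delta\ge\sqrt{\mu/32}$.
\item If the orbital graph of some pair identified by the endomorphism has diameter $D$ and normalized spectral gap $\gamma$, then $\delta\ge\mu/(2D)$ and $\delta\ge\gamma\mu/2$.
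\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\Gamma$ is not complete, since otherwise $\mu=0$. Let $B_j$ be the relation of being at distance at most $j$ in $\Gamma$. An endomorphism does not increase distances, so every $B_j$ is stable. We claim that
\begin{equation}\label{eq:claim}
m:=\min\{v(B_j),n-v(B_j)\}\ge\mu\quad\text{for some }j.
\end{equation}
If $k+1>n/2$, then $j=1$ works. Suppose that $k+1\le n/2$. Then $j=1$ gives $m=k+1$. Since $\Gamma$ is connected, there is also a largest $j$ with $v(B_j)\le n/2$. For this $j$ we have
\[
n/2<v(B_{j+1})\le(k+1)\,v(B_j),
\]
and so $m>n/(2k+2)$. This proves~(\ref{eq:claim}).

Now apply Lemma~\ref{lem:iso} to the relation given by~(\ref{eq:claim}). The third claim follows at once, as $\rho(2m)\le D$. If $G$ is not affine, then Lemma~\ref{lem:growth} gives $\delta\ge m/(2C_\eps(2m)^\eps)$, which is the first claim. If $G$ is affine, then $n$ is composite by Lemma~\ref{lem:hull}, and Lemma~\ref{lem:growth} gives $\delta\ge m/(4\sqrt{2m})=\sqrt{m/32}$.
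\end{proof}

Combining the theorem with~(\ref{eq:mu}), we obtain a bound in terms of $n$ alone.

\begin{corollary}\label{cor:main}
Let $\Gamma$ be as in Theorem~\ref{thm:main}, with $\bk\ge\sqrt{n/2}$. If $G$ is affine, then every proper endomorphism of $\Gamma$ has deficiency at least $n^{1/4}/7$. Otherwise, for every $\eps>0$, the deficiency is at least $c\,n^{1/2-\eps}$, where $c>0$ depends only on $\eps$.
\end{corollary}

\section{Graphs of Bounded Valency}\label{sec:bounded}

For bounded $k$ we have $\mu(\Gamma)=\Omega(n)$, so Theorem~\ref{thm:main} is nearly linear unless $G$ is affine. Affine graphs of bounded valency look like tori, and the proof above cannot do better on them because their balls have small boundaries. Here we treat them by a different method.

The plan is to lift an endomorphism to a lattice and consider its average derivative $L$. If $L$ is invertible, then an average attains an extreme value, and this forces the endomorphism to be a bijection. If $L$ is singular, then the endomorphism has topological degree zero, and so it cannot be one-to-one over any large ball.

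\begin{theorem}\label{thm:torus}
For every $k$ there is a constant $c(k)>0$ with the following property. If $G$ is affine and $\Gamma$ has valency $k$, then every proper endomorphism of $\Gamma$ has deficiency at least $c(k)\,n$.
\end{theorem}

\begin{proof}
Write $\Gamma=\mathrm{Cay}(V,S)$ with $V=\F_p^e$ and $|S|=k$, and let $f$ be a proper endomorphism. We have $2\le e\le k$. If $p$ is bounded in terms of $k$, then so is $n$, and $\delta\ge1$ suffices. We may therefore assume that $p$ is odd and as large as we wish in terms of $k$.

\medskip\noindent\emph{Choosing a covering lattice.}
Write $S=\{\pm s_1,\dots,\pm s_h\}$ with $h=k/2$. Let $\mathcal L$ be the kernel of the map $\Z^h\to V$ that sends the $i$th basis vector to $s_i$. Let $U(R)$ be the real span of the vectors of $\mathcal L$ whose $\ell_1$-norm is at most $R$.

For a given $R$, put $A=\Z^h/(U(R)\cap\Z^h)$, and let $\tilde S$ be the image in $A$ of the basis vectors and their negatives. For fixed $k$ and $R$ there are only finitely many possible pairs $(A,\tilde S)$. Call a number \emph{local} if it depends only on this pair. The argument below requires a parameter $R'$ to exceed certain local numbers. Let $\Psi(R)>R$ exceed these numbers for all pairs that can arise from $k$ and $R$.

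Set $R_0=1$ and $R_{i+1}=\Psi(R_i)$. The spaces $U(R_i)$ form an increasing chain in $\R^h$, so $U(R_i)=U(R_{i+1})$ for some $i\le h$. Fix $R=R_i$ and $R'=R_{i+1}$. Then $R$, and hence each local number that we use, is bounded in terms of $k$.

The vectors of $\mathcal L$ of norm at most $R$ generate a subgroup of $U(R)\cap\Z^h$ whose index is bounded in terms of $k$. Since $V$ has exponent $p$ and $p$ is large, it follows that $U(R)\cap\Z^h\subseteq\mathcal L$. Thus $V=A/\Lambda$ for a subgroup $\Lambda$ of finite index, and $X=\mathrm{Cay}(A,\tilde S)$ is a covering graph of $\Gamma$. Because $U(R')=U(R)$, every nonzero element of $\Lambda$ has word length greater than $R'$. The group $A$ is torsion-free, and we identify it with $\Z^j\subseteq\R^j$, where $j\ge e\ge2$. Word length and Euclidean length are comparable up to a local factor.

\medskip\noindent\emph{The average derivative.}
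Since $A$ is finitely presented, the fundamental group of $X$ is generated by conjugates of closed walks of length at most some local number, which we take to be less than $R'$. The image of such a walk under $X\to\Gamma\xrightarrow{f}\Gamma$ lifts to a closed walk in $X$. Hence $f$ lifts to an endomorphism $F$ of $X$.

For $\lambda\in\Lambda$, the map $x\mapsto F(x+\lambda)$ is another lift of $f$. Therefore $F(x+\lambda)=F(x)+L\lambda$ for a homomorphism $L:\Lambda\to\Lambda$. Extend $L$ linearly to $\R^j$. Its determinant is an integer, and $F-L$ is $\Lambda$-periodic. Consequently
\begin{equation}\label{eq:average}
Ls=\frac1n\sum_{x\in A/\Lambda}\bigl(F(x+s)-F(x)\bigr)\qquad\text{for all }s\in\tilde S.
\end{equation}
Every summand belongs to $\tilde S$. So $L$ maps the full-dimensional polytope $P=\mathrm{conv}(\tilde S)$ into itself.

\medskip\noindent\emph{The map $L$ is singular.}
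Suppose that $\det L\ne0$. Then $|\det L|\ge1$, and comparing volumes gives $L(P)=P$. Thus $L$ permutes the vertices of $P$. If $s$ is a vertex, then the average in~(\ref{eq:average}) is an extreme point of $P$, so $F(x+s)-F(x)=Ls$ for every $x$.

The vertices of $P$ generate a subgroup $A_0$ of $A$ whose index is local, and $L(A_0)=A_0$. Hence the image of $F$ contains $F(0)+A_0$. As $p$ exceeds the index, $A_0$ projects onto $V$. Then $f$ is surjective, a contradiction.

\medskip\noindent\emph{The map $f$ is not one-to-one over any large ball.}
We show that, for a suitable local number $N$, every ball of radius $N$ in $\Gamma$ contains a vertex whose number of preimages is not one. Suppose that the ball around $u$ contains no such vertex, and let $x$ be the preimage of $u$.

If $f(y)$ is within distance $N-1$ of $u$, then $f$ maps the $k$ neighbors of $y$ injectively, and hence bijectively, to the neighbors of $f(y)$. It follows that $f$ restricts to an isomorphism between the balls of radius $N-1$ around $x$ and $u$. Choose a lift $\tilde x$ of $x$, and put $\tilde u=F(\tilde x)$. Provided that $R'>2N+1$, the map $F$ restricts to an isomorphism between the balls of radius $N-1$ around $\tilde x$ and $\tilde u$. Let $F'$ be its inverse.

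Extend $F$ and $F'$ by multilinear interpolation on the unit cubes of $\Z^j$. There are local numbers $C\ge1$, $C_1$ and $t_0$, independent of $N$ once $N$ is large, with the following properties.
\begin{enumerate}
\item[(a)] The map $F$ is $C$-Lipschitz on $\R^j$.
\item[(b)] For any prescribed $t$, if $N$ is large enough, then $F'$ is defined and $C$-Lipschitz on the Euclidean ball of radius $t$ around $\tilde u$. On this ball, $|F(F'(z))-z|\le C_1$.
\item[(c)] If $F(z)\in\tilde u+\Lambda$, then $z$ is within Euclidean distance $t_0$ of $\tilde x+\Lambda$.
\end{enumerate}
Properties (a) and (b) hold because the corners of a unit cube are at a bounded distance in $X$, and $F\circ F'$ fixes the lattice points. For (c), round $z$ to a lattice point. The image of this point under $f$ is within a local distance of $u$. All preimages of such vertices are within the same distance of $x$.

Now choose $t=Ct_0+C_1+1$, choose $N$ as in (b), and put $t_1=Ct+1$. Take $R'$ so large that every nonzero vector of $\Lambda$ has Euclidean length greater than $2Ct_1$. Let $D_0\subset D_1$ be the closed Euclidean balls of radii $t_0$ and $t_1$ around $\tilde x$.

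The map $F$ induces a self-map of the torus $\R^j/\Lambda$. Since $F-L$ is periodic, this self-map has degree $\det L=0$. The ball $D_1$ embeds in the torus, and $F(D_1)$ contains no point of $\tilde u+\Lambda$ other than $\tilde u$. By (c), all preimages of $\tilde u$ in the torus lie in $D_0$. Hence the degree can be computed on the boundary of $D_1$, and the map
\[
F:D_1\setminus D_0\longrightarrow\R^j\setminus\{\tilde u\}
\]
induces zero on homology in dimension $j-1$.

Let $\Sigma$ be the sphere of radius $t$ around $\tilde u$. By (b), we have $F'(\Sigma)\subseteq D_1$. Also, $F'(\Sigma)$ avoids $D_0$: the set $F(D_0)$ lies within distance $Ct_0$ of $\tilde u$, whereas $F(F'(\Sigma))$ is at distance at least $t-C_1>Ct_0$ from $\tilde u$. So $F\circ F':\Sigma\to\R^j\setminus\{\tilde u\}$ also induces zero on this homology group. But $t>C_1$, so a straight-line homotopy joins this map to the inclusion of $\Sigma$, which has degree one. This is the required contradiction.

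\medskip
Finally, exactly $\delta$ vertices have no preimage, and at most $\delta$ vertices have more than one. The balls of radius $N$ around these vertices cover $\Gamma$. Therefore $n\le2\delta(k+1)^N$, and $N$ is bounded in terms of $k$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:torus} together cover all primitive groups.

\begin{corollary}\label{cor:bounded}
For all $k\ge1$ and $\eps>0$ there is a constant $c>0$ such that every proper endomorphism of a vertex-primitive graph of order $n$ and valency $k$ has deficiency at least $c\,n^{1-\eps}$.
\end{corollary}

\section{Synchronization}\label{sec:sync}

We now restate the main bound without reference to a graph. A \emph{subdegree} of $G$ is the length of an orbit of a point stabilizer, other than the orbit consisting of the point itself.

\begin{corollary}\label{cor:sync}
Suppose that a primitive group $G$ of degree $n$ does not synchronize a map $f$ of deficiency $\delta\ge1$. Let $r$ be the least rank in $\langle G,f\rangle$, let $\sigma$ be the least subdegree of $G$, and put
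\[
\nu=\max\left\{\sigma,\ \tfrac12\min\{n/r,\sqrt n\}\right\}.
\]
Then $\delta\ge\sqrt{\nu/32}$ if $G$ is affine, and $\delta\ge c_\eps\nu^{1-\eps}$ for every $0<\eps<1$ otherwise.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the graph given by Lemma~\ref{lem:hull}. Since $n/r\ge2$, we have $\bk\ge n/(2r)$. By~(\ref{eq:mu}), it follows that $\mu(\Gamma)\ge\frac12\min\{n/r,\sqrt n\}$. Both $k$ and $\bk$ are positive sums of subdegrees, so $\mu(\Gamma)\ge\sigma$ as well. Now apply Theorem~\ref{thm:main}.
\end{proof}

In particular, if $\delta\le n^{o(1)}$, then every element of $\langle G,f\rangle$ has rank at least $n^{1-o(1)}$. For a fixed deficiency, the possible exceptions are confined to a narrow class of groups.

\begin{corollary}\label{cor:fixed}
For every $d$ there is a constant $C$ with the following property. Suppose that a primitive group $G$ of degree $n>C$ does not synchronize a non-permutation $f$ of deficiency at most $d$. Then $G$ is not affine, its point stabilizers have order at most $C$, and every element of $\langle G,f\rangle$ has rank at least $n/C$.
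\end{corollary}

\begin{proof}
Take $\Gamma$ and $r$ from Lemma~\ref{lem:hull}. Theorem~\ref{thm:main} bounds $\mu(\Gamma)$ in terms of $d$. For large $n$, inequality~(\ref{eq:mu}) then bounds $\bk$, and hence also $n/r$. Thus $G$ has a bounded subdegree. By the Sims conjecture, proved in~\cite{CPSS} using the classification of finite simple groups, the order of a point stabilizer of a primitive group is bounded in terms of any one of its subdegrees.

Suppose that $G$ is affine, with $n=p^e$. The complement of $\Gamma$ is connected, so $e\le\bk$. Also $p$ divides $n/r$, so $p\le\bk+1$. Then $n$ is bounded in terms of $d$, which is false for large $C$.
\end{proof}

\section{A Generalization}\label{sec:general}

The proof of Theorem~\ref{thm:main} used two facts about the endomorphism: it does not increase distances, and its existence makes $n$ composite. Call a map \emph{non-expansive} if it sends adjacent vertices to adjacent or equal vertices. The same proof gives the following.

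\begin{theorem}\label{thm:general}
Let $G$ be a primitive group of composite degree, and let $\Gamma$ be a $G$-invariant graph with at least one edge. Then the conclusions of Theorem~\ref{thm:main} hold for every non-injective non-expansive map on $\Gamma$.
\end{theorem}

In this generality the exponent in the first conclusion cannot be improved. Fix $d\ge2$, and let $q\ge\max\{5,2d\}$. The wreath product $S_q\wr S_d$ is primitive and non-affine on $\{1,\dots,q\}^d$. Let $f$ replace the symbol $1$ by $2$ in the first coordinate and change nothing else. Its deficiency is $\delta=n/q$.

First join two words if they differ in exactly one coordinate. Then $f$ is non-expansive, and $k+1\le dq$ gives $\delta\le2d\,\mu(\Gamma)$. Next join two distinct words if they agree in at least one coordinate. Again $f$ is non-expansive, and $n/q\le k+1\le n/2$ gives $\delta\le\mu(\Gamma)$. Taking $d=2$ gives examples with $\delta=\sqrt n$. These maps collapse edges, so they are not counterexamples to the conjecture.

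\section{Discussion}\label{sec:discussion}

The conjecture of~\cite{ABCRS} remains open, and the results above isolate two obstacles to it.

The first concerns graphs of valency near $\sqrt n$, where Theorem~\ref{thm:main} gives only about $\sqrt n$. The examples of Section~\ref{sec:general} show that no argument based solely on distances not increasing can do better there. Further progress must use the fact that an endomorphism never collapses an edge.

The second concerns almost complete graphs. An endomorphism sends edges to edges, but it need not send non-edges to non-edges. So the balls of the complement are not stable, and the balls of the graph itself are too large to be useful. We do not know whether the deficiency must tend to infinity with $n$ in this case. By Corollary~\ref{cor:fixed}, any family in which it stays bounded consists, with finitely many exceptions, of non-affine groups with bounded point stabilizers.

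For bounded valency, the third part of Theorem~\ref{thm:main} gives a linear bound whenever the relevant orbital graphs form a family of expanders. It would be interesting to remove this hypothesis, and so replace $n^{1-\eps}$ by $n$ in Corollary~\ref{cor:bounded}.

\end{document}
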